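\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Sublinear growth of the corrector for slowly decaying correlations: A short proof by stationarity and Gaussian isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fischer and Otto on correctors for Lipschitz images of Gaussian fields with slowly decaying correlations. We obtain both the Gaussian bounds for averages of the corrector gradient and the iterated logarithmic growth bound above a radius with optimal stochastic moments. Stationarity alone yields a mean value property in mean square. It implies that the corrector of a typical coefficient field is stable under Cameron--Martin shifts, and the Gaussian isoperimetric inequality turns this stability into tail bounds. The proof needs no large-scale regularity theorem, no Malliavin derivative, and no buckling argument.
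\end{abstract}

\section{Introduction}

This note deals with the elliptic operator $-\nabla\cdot a\nabla$ on $\R^d$, where $a$ is a stationary random field of matrices satisfying
\begin{equation}\label{ell}
av\cdot v\ge\lambda|v|^2\quad\text{and}\quad|av|\le|v|\qquad\text{for all }v\in\R^d
\end{equation}
with a fixed $\lambda\in(0,1)$. For ergodic $a$, the operator homogenizes on large scales \cite{Kozlov,PV}. The rate of homogenization is governed by the growth of the extended corrector $(\phi,\sigma)$, whose definition is recalled below.

\medskip

Fischer and Otto \cite{FO} considered fields $a(x)=\Phi(\tilde a(x))$, with $\Phi$ Lipschitz and $\tilde a$ Gaussian, whose correlations decay like $|x|^{-\beta}$ for a small $\beta>0$. They showed that averages of $\nabla(\phi,\sigma)$ on scale $r$ have size $r^{-\beta/2}$, with Gaussian tails up to thresholds of order one, and they deduced a growth bound with optimal stochastic integrability. Our aim is a simpler proof of their theorem in its full strength.

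\medskip

The proof in \cite{FO} rests on the large-scale regularity theorem of Gloria, Neukamm, and Otto \cite{GNO}, which in turn follows \cite{AL,AS}. That theorem gives a mean value property for $a$-harmonic functions on those scales on which the corrector is already known to be small. The resulting bound on the Malliavin derivative of the corrector is therefore conditional, and the circle is closed by truncation and a buckling argument.

Later work \cite{GNOquant,Clozeau} covers all $\beta>0$, again through large-scale regularity, but with weaker than Gaussian tails. Some proofs of corrector bounds use only perturbative regularity together with buckling, see \cite{JO,GQ}; these concern short-range correlations and do not give Gaussian tails either. For the theory under finite range of dependence or other mixing conditions, see \cite{AKM,GO,AK}.

\medskip

Our observation is that the circle can be avoided. By Gaussian isoperimetry, all coefficient fields outside a set of very small probability are close in $L^{2d/\beta}(\R^d)$ to any prescribed set of probability $\frac14$. To compare the corrector of $a$ with that of a nearby field $a_0$, one needs a mean value property only for $a_0$. So it suffices to have this property \emph{with a fixed positive probability}, and this much follows from Caccioppoli's inequality for every stationary ensemble. The homogenized operator never enters. We also dispense with the dual equations, the Calder\'on--Zygmund estimates, and the union bound over subcubes used in \cite{FO}.

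\medskip

Several ingredients have precedents. The pairing of the Hardy--Littlewood--Sobolev inequality with Meyers' estimate comes from \cite{FO}, as do the dyadic decomposition of the corrector and the final summation that produces the iterated logarithm. Lemma~\ref{LemMean} is a variant of the annealed Green function bounds of Delmotte and Deuschel \cite{DD}. Its proof follows the idea of Conlon, Giunti, and Otto \cite{CGO}, who combine stationarity with a compactness estimate from \cite{BGO}; the trace argument is also familiar from dimension bounds for harmonic functions \cite{Li}. Marahrens and Otto \cite{MO} upgraded such annealed bounds to all finite moments by a logarithmic Sobolev inequality, and their work is the closest to ours in spirit. Combining isoperimetry with a pathwise bound under shifts is a standard device in Gaussian analysis, see e.g.\ \cite{FrOb}. Perturbations in $L^s$ of a periodic medium are studied in \cite{BLL}. What we add is the stability estimate of Lemma~\ref{LemStab} and the direct route from it to the theorem. All five lemmas below are proved in full.

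\medskip

We now recall the objects involved. The corrector $\phi_i$, its flux $q_i$, and the flux corrector $\sigma_{ijk}$ satisfy, for $i,j,k=1,\dots,d$,
\begin{equation}\label{corr}
q_i=a(e_i+\nabla\phi_i),\qquad\nabla\cdot q_i=0,\qquad-\triangle\sigma_{ijk}=\partial_jq_{ik}-\partial_kq_{ij}.
\end{equation}
We collect all components in $\zeta:=(\phi,\sigma)$, and write $\zeta(a)$ to indicate the coefficient field. We use only the following qualitative facts, which hold for every stationary and ergodic ensemble $\langle\cdot\rangle$, see \cite[Lemma~1 and the proof of Corollary~1]{GNO}. Equations \eqref{corr} hold almost surely,
\begin{equation}\label{stat}
\nabla\zeta\text{ is stationary},\qquad\langle\nabla\zeta\rangle=0,\qquad\langle|\nabla\zeta|^2\rangle\le C(d,\lambda),
\end{equation}
and $\zeta$ is almost surely \emph{sublinear}, by which we mean
\begin{equation*}
\lim_{R\uparrow\infty}\frac1{R^2}\fint_{(-R,R)^d}\Big|\zeta-\fint_{(-R,R)^d}\zeta\Big|^2=0.
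\end{equation*}
The Gaussian ensembles considered here are ergodic, as their covariance tends to zero.

\medskip

{\bf Notation.}
We write $\langle\cdot\rangle$ for expectation, $\PP$ for probability, and $\fint$ for a spatial average. Random fields are jointly measurable, and a coefficient field always satisfies \eqref{ell}. We set
\begin{equation*}
Q_R:=(-R,R)^d,\qquad\|h\|_R:=\Big(\fint_{Q_R}|h|^2\Big)^{1/2}.
\end{equation*}
A function $u\in H^1(Q)$ is $a$-harmonic in $Q$ if $\nabla\cdot a\nabla u=0$ there. As in \cite{FO}, generic constants $C$ depend only on $d$, $\lambda$, and $\beta$, and $s\lesssim t$ means $s\le Ct$.

Besides Poincar\'e's inequality we need two classical elliptic estimates. By Caccioppoli's inequality, if $-\nabla\cdot a\nabla w=\nabla\cdot f$ in $Q_{2R}$, then
\begin{equation}\label{cacc}
\|\nabla w\|_R\lesssim\frac1R\|w-c\|_{2R}+\|f\|_{2R}\qquad\text{for all }c\in\R.
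\end{equation}
By Meyers' estimate \cite{Meyers}, there is $p=p(d,\lambda)>2$ such that
\begin{equation}\label{meyers}
\Big(\fint_{Q_R}|\nabla u|^p\Big)^{1/p}\lesssim\|\nabla u\|_{2R}\qquad\text{if $u$ is $a$-harmonic in }Q_{2R}.
\end{equation}

\section{Main Result and Structure of Proof}

The following is Theorem~1 of \cite{FO}. The symmetry of $a$ assumed there is not needed.

\begin{theorem}\label{main}
Let $\tilde a$ be a centered stationary Gaussian field on $\R^d$ with values in $\R^{d\times d}$ such that
\begin{equation}\label{cov}
|\langle\tilde a(x)\otimes\tilde a(0)\rangle|\le|x|^{-\beta}\qquad\text{for all }x\in\R^d.
\end{equation}
Let $a(x):=\Phi(\tilde a(x))$, where $\Phi$ is a $1$-Lipschitz map into the matrices satisfying \eqref{ell}. With $p=p(d,\lambda)$ from \eqref{meyers}, assume that
\begin{equation}\label{small}
0<\beta\le\min\Big\{1,\,d\Big(1-\frac2p\Big)\Big\}.
\end{equation}
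\begin{itemize}
\item[i)] Let $r>0$ and let $F$ be a linear functional on vector fields with
\begin{equation}\label{Fbound}
|Fh|\le\Big(\fint_{|x|\le r}|h|^{\frac{2d}{d+\beta}}\Big)^{\frac{d+\beta}{2d}}.
\end{equation}
Then, for each component of $(\phi,\sigma)$,
\begin{equation}\label{tail}
\PP\big(|F\nabla(\phi,\sigma)|\ge M\big)\le C\exp\Big(-\frac1Cr^\beta M^2\Big)\qquad\text{for }0\le M\le1.
\end{equation}
\item[ii)] There is a random radius $r_*$ with $\langle\exp(\frac1Cr_*^\beta)\rangle\le C$ such that for all $r\ge r_*$
\begin{equation}\label{growth}
\frac1{r^2}\fint_{|x|\le r}\Big|(\phi,\sigma)-\fint_{|x|\le r}(\phi,\sigma)\Big|^2\le\Big(\frac{r_*}r\Big)^\beta\log\Big(e+\log\frac r{r_*}\Big).
\end{equation}
\end{itemize}
\end{theorem}

We use concentration of measure in its form for sets.

\begin{proposition}[Gaussian isoperimetry, \cite{Borell}; see also {\cite[Section~4.3]{Bogachev}}]\label{Iso}
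Let $\mu$ be a centered Gaussian measure on a separable Banach space, with Cameron--Martin space $H$, and let $N$ be the standard normal distribution function. Let $t>0$, and let $A,B$ be Borel sets such that $B$ is disjoint from $A+\{h\in H:|h|_H<t\}$. Then $\mu(B)\le1-N(N^{-1}(\mu(A))+t)$. In particular, if $\mu(A)\ge\frac14$, then
\begin{equation*}
\mu(B)\le1-N(t-1)\le2\exp(-t^2/4).
\end{equation*}
\end{proposition}

Under \eqref{cov}, the Cameron--Martin space embeds into $L^{2d/\beta}(\R^d)$. This gives the only quantitative information on the ensemble that we shall need.

\begin{lemma}\label{LemSets}
In the setting of Theorem~\ref{main}, let $A,B$ be measurable sets of coefficient fields with $\PP(A)\ge\frac14$, and let $t\ge0$. If
\begin{equation*}
\|a-a_0\|_{L^{2d/\beta}(\R^d)}\ge t\qquad\text{for all }a_0\in A\text{ and }a\in B,
\end{equation*}
the value $+\infty$ being allowed, then $\PP(B)\le2\exp(-t^2/C)$.
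\end{lemma}

We thus have to compare the correctors of two fields that are close in $L^{2d/\beta}$. For $0<\rho\le R$, consider the best constant in the mean value property,
\begin{equation*}
K_a(\rho,R):=\sup\big\{\|\nabla u\|_\rho\,:\,u\text{ is $a$-harmonic in }Q_R,\ \|\nabla u\|_R\le1\big\}.
\end{equation*}
Clearly $K_a(\rho,\rho)=1$ and $K_a(\rho,R)\le(R/\rho)^{d/2}$. The constant is measurable in $a$, since it suffices to consider a countable dense set of Dirichlet data. In mean square, it is bounded uniformly in the two radii.

\begin{lemma}\label{LemMean}
For every stationary ensemble of coefficient fields and all $0<\rho\le R$,
\begin{equation*}
\langle K_a(\rho,R)^2\rangle\le C(d,\lambda).
\end{equation*}
\end{lemma}

The usual comparison with $a$-harmonic functions on dyadic scales lets us include a right-hand side.

\begin{lemma}\label{LemRhs}
Let $a$ be a coefficient field and $\rho>0$ a radius such that
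\begin{equation}\label{liminf}
\liminf_{n\uparrow\infty}K_a(\rho,2^n\rho)<\infty.
\end{equation}
Let $w$ be a sublinear solution of $-\nabla\cdot a\nabla w=\nabla\cdot f$ in $\R^d$, where $\|f\|_R\to0$ as $R\uparrow\infty$. Then
\begin{equation*}
\|\nabla w\|_\rho\lesssim\sum_{R\in\{\rho,2\rho,4\rho,\dots\}}K_a(\rho,R)\,\|f\|_{2R}.
\end{equation*}
\end{lemma}

Applied to the difference of two correctors, this gives our central estimate. Its constant depends on only one of the two fields.

\begin{lemma}\label{LemStab}
Consider a stationary and ergodic ensemble, and let $\beta$ satisfy \eqref{small}. For every $r>0$ there are a set $\Omega_r$ of full probability and a random variable $X_r\ge1$ with $\langle X_r\rangle\lesssim1$ such that for all $a,a_0\in\Omega_r$
\begin{equation}\label{stab}
\min\big\{1,\|\nabla\zeta(a)-\nabla\zeta(a_0)\|_r\big\}\lesssim X_r(a_0)\,r^{-\beta/2}\,\|a-a_0\|_{L^{2d/\beta}(\R^d)}.
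\end{equation}
\end{lemma}

Note that \eqref{stab} holds for \emph{all} pairs in $\Omega_r$, as Lemma~\ref{LemSets} requires. Together, the two lemmas give concentration for every Lipschitz functional of $\nabla\zeta$, linear or not.

\begin{lemma}\label{LemConc}
In the setting of Theorem~\ref{main}, let $r>0$ and let $G$ be a real-valued function on the gradient fields in $L^2(Q_r)$ with
\begin{equation*}
G(0)=0,\qquad|G(h)-G(h')|\lesssim\|h-h'\|_r.
\end{equation*}
Then $Z:=G(\nabla\zeta)$ satisfies
\begin{equation}\label{var}
\langle(Z-\langle Z\rangle)^2\rangle\lesssim r^{-\beta}.
\end{equation}
If in addition $|\langle Z\rangle|\lesssim r^{-\beta/2}$, then
\begin{equation}\label{conc}
\PP(|Z|\ge M)\lesssim\exp\Big(-\frac1Cr^\beta M^2\Big)\qquad\text{for }0\le M\le1.
\end{equation}
\end{lemma}

Assertion i) is the case of a linear $G$. For Assertion ii), we take for $Z$ the normalized $L^2$-oscillation of $\zeta$ on a cube.

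\section{Concentration of Measure and Stability of the Corrector}

\subsection{Concentration of measure}

\begin{proof}[Proof of Lemma \ref{LemSets}]
The law of $\tilde a$ is a centered Gaussian measure on the separable Hilbert space $L^2(\R^d,e^{-|x|}dx)$. An element of its Cameron--Martin space has the form $h(x)=\langle\xi\,\tilde a(x)\rangle$, with a Gaussian variable $\xi$ such that $\langle\xi^2\rangle=|h|_H^2$. Let $g$ be a bounded tensor field with compact support. The Cauchy--Schwarz inequality, \eqref{cov}, and the Hardy--Littlewood--Sobolev inequality \cite[Theorem~4.3]{LL} give
\begin{align*}
\Big(\int g:h\Big)^2&\le|h|_H^2\,\Big\langle\Big(\int g:\tilde a\Big)^2\Big\rangle\\
&\lesssim|h|_H^2\iint\frac{|g(x)|\,|g(y)|}{|x-y|^\beta}\,dx\,dy\lesssim|h|_H^2\,\|g\|_{L^{2d/(2d-\beta)}}^2.
\end{align*}
By duality, $\|h\|_{L^{2d/\beta}}\lesssim|h|_H$. Since $\Phi$ is Lipschitz, we get
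\begin{equation*}
\|\Phi(\tilde a_0+h)-\Phi(\tilde a_0)\|_{L^{2d/\beta}}\le C|h|_H\qquad\text{for every field }\tilde a_0.
\end{equation*}
Hence $\Phi^{-1}(B)$ is disjoint from $\Phi^{-1}(A)+\{|h|_H<t/C\}$, and Proposition~\ref{Iso} applies.
\end{proof}

\subsection{The mean value property from stationarity}

\begin{proof}[Proof of Lemma \ref{LemMean}]
Set $\ell:=2^{-d-1}R$. By the trivial bound on $K_a$, we may assume $\rho\le\ell/2$. Fix $a$, and let $\mathcal H$ be the closed subspace of $L^2(Q_{R/2})$ formed by the gradients of $a$-harmonic functions.

We first show that the restriction map $T:\mathcal H\to L^2(Q_\ell)$ has Hilbert--Schmidt norm $\lesssim1$. Given an integer $k\ge1$, divide each of the cubes $Q_{2^j\ell}$, $j=1,\dots,d$, into $k^d$ congruent subcubes. Consider those $\nabla u\in\mathcal H$ such that, for each $j$, the function $u$ has the same average $c_j$ on all subcubes of $Q_{2^j\ell}$. They form a closed subspace of codimension less than $dk^d$. On this subspace, \eqref{cacc} and Poincar\'e's inequality on the subcubes yield
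\begin{equation*}
\|\nabla u\|_{2^{j-1}\ell}\lesssim\frac1{2^j\ell}\|u-c_j\|_{2^j\ell}\lesssim\frac1k\|\nabla u\|_{2^j\ell},\qquad j=1,\dots,d,
\end{equation*}
so that $T$ has norm $\lesssim k^{-d}$ there. Thus $T$ is compact, and by the min-max principle its singular values $1\ge s_1\ge s_2\ge\dots$ obey $s_{dk^d}\lesssim k^{-d}$. It follows that $s_n\lesssim1/n$. For an orthonormal basis $(\nabla u_n)_n$ of $\mathcal H$, the function $\kappa:=\sum_n|\nabla u_n|^2$ therefore satisfies
\begin{equation}\label{trace}
\int_{Q_\ell}\kappa=\sum_ns_n^2\lesssim1.
\end{equation}

Now let $y\in Q_{\ell/2}$, so that $y+Q_\rho\subset Q_\ell$ and $Q_{R/2}\subset y+Q_R$. If $u$ is $a$-harmonic in $y+Q_R$, we expand $\nabla u|_{Q_{R/2}}$ in the basis and use the Cauchy--Schwarz inequality to find
\begin{equation*}
|\nabla u|^2\le\kappa\int_{y+Q_R}|\nabla u|^2\qquad\text{a.e.\ in }Q_{R/2}.
\end{equation*}
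This shows $K_{a(\cdot+y)}(\rho,R)^2\le|Q_R|\fint_{y+Q_\rho}\kappa$. Averaging in $y$ and using \eqref{trace}, we obtain
\begin{equation*}
\fint_{Q_{\ell/2}}K_{a(\cdot+y)}(\rho,R)^2\,dy\le\frac{|Q_R|}{|Q_{\ell/2}|}\int_{Q_\ell}\kappa\le C(d,\lambda).
\end{equation*}
By stationarity, the left-hand side has expectation $\langle K_a(\rho,R)^2\rangle$.
\end{proof}

\subsection{Stability estimate}

\begin{proof}[Proof of Lemma \ref{LemRhs}]
All radii in this proof belong to $\{\rho,2\rho,4\rho,\dots\}$. Let $v_R\in H_0^1(Q_R)$ solve $-\nabla\cdot a\nabla v_R=\nabla\cdot f$. The energy estimate gives $\|\nabla v_R\|_R\lesssim\|f\|_R$. On $Q_\rho$ we write
\begin{equation*}
w=v_\rho+\sum_{\rho\le R<L}(v_{2R}-v_R)+(w-v_L).
\end{equation*}
Since $v_{2R}-v_R$ is $a$-harmonic in $Q_R$ and $w-v_L$ is $a$-harmonic in $Q_L$,
\begin{equation*}
\|\nabla w\|_\rho\lesssim\|f\|_\rho+\sum_{\rho\le R<L}K_a(\rho,R)\|f\|_{2R}+K_a(\rho,L)\big(\|\nabla w\|_L+\|f\|_L\big).
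\end{equation*}
The first term is controlled by the summand $R=\rho$. By \eqref{cacc} and the assumptions on $w$ and $f$, we have $\|\nabla w\|_L+\|f\|_L\to0$. By \eqref{liminf}, the last term thus tends to zero along a subsequence $L\uparrow\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemStab}]
Here $\rho$ and $R$ range over $\{r,2r,4r,\dots\}$. Define the double sum
\begin{equation*}
X_r(a):=\sum_{R\ge r}\ \sum_{r\le\rho\le R}\Big(\frac rR\Big)^{\beta/2}K_a(\rho,R)\,\big(1+\|\nabla\phi(a)\|_{4R}\big).
\end{equation*}
By the Cauchy--Schwarz inequality, Lemma~\ref{LemMean}, and \eqref{stat},
\begin{equation*}
\langle X_r\rangle\lesssim\sum_{n\ge0}(n+1)2^{-n\beta/2}\lesssim1.
\end{equation*}
Let $\Omega_r$ be the set of fields for which \eqref{corr} holds, $\zeta$ is sublinear, $X_r$ is finite, and \eqref{liminf} holds for every $\rho$. The last property is almost sure by Lemma~\ref{LemMean} and Fatou's lemma, so $\PP(\Omega_r)=1$. Applying \eqref{cacc} to $-\nabla\cdot a\nabla\phi_i=\nabla\cdot(ae_i)$, we see that
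\begin{equation}\label{finite}
\sup_{R\ge r}\|\nabla\phi(a)\|_R<\infty\qquad\text{for every }a\in\Omega_r.
\end{equation}

Let $a,a_0\in\Omega_r$, and abbreviate $\delta:=r^{-\beta/2}\|a-a_0\|_{L^{2d/\beta}}$ and $X:=X_r(a_0)$. We may assume that $\delta X$ is below a small constant depending on $d,\lambda,\beta$, since otherwise \eqref{stab} is trivial. Fix $i$ and set
\begin{equation*}
w:=\phi_i(a)-\phi_i(a_0),\qquad f:=(a-a_0)(e_i+\nabla\phi_i(a)),\qquad W:=\sup_{R\ge r}\|\nabla w\|_R.
\end{equation*}
Then $w$ is sublinear, and $W$ is finite by \eqref{finite}. The difference of the fluxes,
\begin{equation*}
J:=q_i(a)-q_i(a_0)=a_0\nabla w+f,
\end{equation*}
is divergence-free, that is, $-\nabla\cdot a_0\nabla w=\nabla\cdot f$.

By \eqref{small} we have $\frac\beta{2d}+\frac1p\le\frac12$. H\"older's inequality and \eqref{meyers}, applied to the $a$-harmonic function $x_i+\phi_i(a)$, give
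\begin{align*}
\|f\|_{2R}&\le\Big(\fint_{Q_{2R}}|a-a_0|^{\frac{2d}\beta}\Big)^{\frac\beta{2d}}\Big(\fint_{Q_{2R}}|e_i+\nabla\phi_i(a)|^p\Big)^{\frac1p}\\
&\lesssim\delta\Big(\frac rR\Big)^{\beta/2}\|e_i+\nabla\phi_i(a)\|_{4R}\\
&\le\delta\Big(\frac rR\Big)^{\beta/2}\big(1+\|\nabla\phi(a_0)\|_{4R}\big)(1+W).
\end{align*}
In particular, $\|f\|_R\to0$ by \eqref{finite}. We apply Lemma~\ref{LemRhs} with the field $a_0$ and sum over $\rho$. Since $K_{a_0}(\rho,\rho)=1$, this yields
\begin{equation}\label{sum}
\sum_{\rho\ge r}\big(\|\nabla w\|_\rho+\|f\|_{2\rho}\big)\lesssim\sum_{\rho\ge r}\sum_{R\ge\rho}K_{a_0}(\rho,R)\|f\|_{2R}\lesssim\delta X(1+W).
\end{equation}
The left-hand side is at least $W$. As $W$ is finite and $\delta X$ is small, we conclude $W\le1$. Hence \eqref{sum} gives
\begin{equation}\label{phiJ}
\|\nabla w\|_r+\sum_{R\ge r}\|J\|_{2R}\lesssim\delta X,
\end{equation}
which contains the claim for $\phi_i$.

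By \eqref{corr}, the sublinear function $z:=\sigma_{ijk}(a)-\sigma_{ijk}(a_0)$ solves
\begin{equation*}
-\triangle z=\nabla\cdot(J_ke_j-J_je_k),
\end{equation*}
and $\|J\|_R\to0$ by \eqref{phiJ}. The classical mean value property gives $K_{\rm id}\lesssim1$. So Lemma~\ref{LemRhs} for the Laplacian yields $\|\nabla z\|_r\lesssim\sum_{R\ge r}\|J\|_{2R}\lesssim\delta X$.
\end{proof}

\subsection{Lipschitz functionals of the corrector}

\begin{proof}[Proof of Lemma \ref{LemConc}]
Let $m$ be a median of $Z$. From $|Z|\lesssim\|\nabla\zeta\|_r$ and \eqref{stat} we get
\begin{equation}\label{crude}
m^2\le2\langle Z^2\rangle\lesssim1.
\end{equation}
For $0\le M\le1$ consider
\begin{equation*}
A:=\Omega_r\cap\{Z\le m\}\cap\{X_r\le4\langle X_r\rangle\},\qquad B:=\Omega_r\cap\{Z\ge m+M\}.
\end{equation*}
Markov's inequality gives $\PP(A)\ge\frac14$. For $a_0\in A$ and $a\in B$, the Lipschitz bound on $G$ and Lemma~\ref{LemStab} show that
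\begin{equation*}
M\lesssim\min\big\{1,\|\nabla\zeta(a)-\nabla\zeta(a_0)\|_r\big\}\lesssim r^{-\beta/2}\|a-a_0\|_{L^{2d/\beta}}.
\end{equation*}
Lemma~\ref{LemSets} now bounds $\PP(B)$. Arguing in the same way for $-Z$, we obtain
\begin{equation}\label{median}
\PP(|Z-m|\ge M)\le4\exp\Big(-\frac1Cr^\beta M^2\Big)\qquad\text{for }0\le M\le1.
\end{equation}

Next we claim that
\begin{equation}\label{second}
\langle(Z-m)^2\rangle\lesssim r^{-\beta}.
\end{equation}
For $r\le1$ this follows from \eqref{crude}, so let $r\ge1$. For $t\ge1$ we have $\|\nabla\zeta\|_r\le t^{d/2}\|\nabla\zeta\|_{tr}$. Using \eqref{crude} and \eqref{median} for the radius $tr$, the functional $\|\cdot\|_{tr}$, and $M=1$, we find
\begin{equation*}
\PP\big(\|\nabla\zeta\|_r\ge Ct^{d/2}\big)\le\PP\big(\|\nabla\zeta\|_{tr}\ge C\big)\le4\exp(-t^\beta/C).
\end{equation*}
Hence $\langle(Z-m)^4\rangle\lesssim1+\langle\|\nabla\zeta\|_r^4\rangle\lesssim1$. Now \eqref{second} follows by inserting \eqref{median} into
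\begin{equation*}
\langle(Z-m)^2\rangle\le\int_0^12M\,\PP(|Z-m|\ge M)\,dM+\langle(Z-m)^4\rangle^{\frac12}\,\PP(|Z-m|\ge1)^{\frac12}.
\end{equation*}

Estimate \eqref{second} implies \eqref{var}. If $|\langle Z\rangle|\lesssim r^{-\beta/2}$, it also implies $|m|\lesssim r^{-\beta/2}$. For $M\ge2|m|$ we then get \eqref{conc} from \eqref{median} with threshold $M/2$. For $M<2|m|$ we have $r^\beta M^2\lesssim1$, and \eqref{conc} is trivial.
\end{proof}

\section{Proof of Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{stat}, the Riesz representation theorem, and Fubini's theorem, every linear functional of $\nabla\zeta$ that is bounded with respect to some $\|\cdot\|_r$ has expectation zero. We use this in both parts.

\medskip

{\bf Proof of Assertion i)}.
By \eqref{Fbound} and Jensen's inequality, $|Fh|\lesssim\|h\|_r$. Since $F\nabla(\phi,\sigma)$ has expectation zero, \eqref{tail} is a special case of \eqref{conc}.

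\medskip

{\bf Proof of Assertion ii)}.
Set
\begin{equation*}
D_R:=\frac1R\Big\|\zeta-\fint_{Q_R}\zeta\Big\|_R,\qquad V(R):=R^2\langle D_R^2\rangle.
\end{equation*}
By Poincar\'e's inequality, $D_R$ is a seminorm of $\nabla\zeta$ with $D_R\lesssim\|\nabla\zeta\|_R$. So it is admissible in Lemma~\ref{LemConc}, and $V(R)\to0$ as $R\downarrow0$.

To estimate $\langle D_R\rangle$, divide $Q_{2R}$ into $2^d$ translates $Q$ of $Q_R$. By orthogonality and the stationarity of $\nabla\zeta$,
\begin{equation*}
V(2R)=V(R)+2^{-d}\sum_Q\Big\langle\Big|\fint_Q\zeta-\fint_{Q_{2R}}\zeta\Big|^2\Big\rangle.
\end{equation*}
Each component of $\frac1R(\fint_Q\zeta-\fint_{Q_{2R}}\zeta)$ is a linear functional of $\nabla\zeta$, bounded by $C\|\nabla\zeta\|_{2R}$ by Poincar\'e's inequality. Its expectation vanishes, so \eqref{var} gives $V(2R)\le V(R)+CR^{2-\beta}$. Summing over the radii $R/2,R/4,\dots$ and using $\beta\le1$, we get $V(R)\lesssim R^{2-\beta}$. Hence $\langle D_R\rangle\lesssim R^{-\beta/2}$, and \eqref{conc} yields
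\begin{equation}\label{Dtail}
\PP(D_R\ge M)\lesssim\exp\Big(-\frac1CR^\beta M^2\Big)\qquad\text{for }R>0,\ 0\le M\le1.
\end{equation}

Define thresholds $M_n>0$ by $M_n^2:=c\,2^{-n\beta}\log(e+n)$ for $n\ge0$. Here $c=c(d,\beta)>0$ is so small that $M_n\le1$ for all $n$; one more smallness condition on $c$ appears at the end. Let $r_*$ be the smallest $r_0\in\{1,2,4,\dots\}$ such that
\begin{equation*}
D_{2^nr_0}\le M_n\qquad\text{for all }n\ge0,
\end{equation*}
and $r_*:=\infty$ if there is none. By \eqref{Dtail}, there is a constant $C_1$ such that for all dyadic $r_0\ge1$
\begin{equation*}
\PP(r_*>r_0)\le\sum_{n\ge0}\PP(D_{2^nr_0}>M_n)\lesssim\sum_{n\ge0}(e+n)^{-r_0^\beta/C_1}.
\end{equation*}
For $s\ge2$ we have $\sum_n(e+n)^{-s}\le e^{2-s}\sum_n(e+n)^{-2}\lesssim e^{-s}$. Thus $\PP(r_*>r_0)\lesssim\exp(-r_0^\beta/C_1)$ if $r_0^\beta\ge2C_1$, and for smaller $r_0$ this bound is trivial. In particular $r_*$ is almost surely finite, and since $2^\beta\le2$,
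\begin{equation*}
\Big\langle\exp\Big(\frac{r_*^\beta}{4C_1}\Big)\Big\rangle\lesssim1+\sum_{r_0\ge1\text{ dyadic}}\exp\Big(\frac{r_0^\beta}{2C_1}\Big)\,\PP(r_*>r_0)\lesssim1.
\end{equation*}

It remains to check \eqref{growth}. Given $r\ge r_*$, let $n\ge0$ be minimal with $r\le R:=2^nr_*$, so that $R<2r$. Then
\begin{equation*}
2^{-n\beta}\le\Big(\frac{r_*}r\Big)^\beta,\qquad e+n\le e+1+2\log\frac r{r_*}\le\Big(e+\log\frac r{r_*}\Big)^2.
\end{equation*}
The ball $\{|x|<r\}$ lies in $Q_R$ and has comparable volume. Therefore
\begin{equation*}
\frac1{r^2}\fint_{|x|\le r}\Big|\zeta-\fint_{|x|\le r}\zeta\Big|^2\le C(d)D_R^2\le2c\,C(d)\Big(\frac{r_*}r\Big)^\beta\log\Big(e+\log\frac r{r_*}\Big),
\end{equation*}
which is \eqref{growth} once $2c\,C(d)\le1$.
\end{proof}

\end{document}
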